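\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\VEV}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GSM}{G_{\rm SM}}
\newcommand{\pair}{{\bf 27}+\overline{\bf 27}}
\newcommand{\cN}{\mathcal N}

\begin{document}

\begin{center}
{\large\bf Sliding Singlets to All Orders\\ and an Asymptotically Free $E_6$ Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a supersymmetric $E_6$ model in which the sliding singlet
mechanism splits doublets from triplets with a single adjoint Higgs.
The Higgs sector is ${\bf 78}+2(\pair)$ and three singlets, and all
interactions allowed by $E_6\times U(1)_A$ are included. Exactly one pair
of doublets is massless to all orders, and both lie in the ${\bf 27}$ that
gives the top Yukawa coupling. With three families the $E_6$ coupling is
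asymptotically free, unlike in the earlier natural $E_6$ models.
We derive the exact condition for the mechanism to survive higher
dimensional operators and show that it selects one direction of the adjoint
VEV. We also prove that, if the adjoint is neutral under the additional
symmetries, no smaller $E_6$ Higgs sector gives the splitting without tuning.
\end{abstract}

\section{Introduction}

The three gauge couplings of the minimal supersymmetric standard model
(MSSM) meet near $10^{16}$ GeV, which suggests a supersymmetric grand unified
theory (GUT). Such a theory has to explain why the Higgs doublets are light
while their colored partners are superheavy. Proposed solutions of this
doublet-triplet (DT) splitting problem include the sliding
singlet~\cite{SS,Sen,Dvali,Barr}, the missing partner~\cite{MP}, the
Dimopoulos-Wilczek (DW) mechanism~\cite{DW}, and pseudo Nambu-Goldstone (NG)
doublets~\cite{PNG}.

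In $E_6$ these solutions are costly. The pseudo NG constructions of
Ref.~\cite{PNGE6} leave extra light states. The realistic renormalizable
models~\cite{BBS} need ${\bf 351'}+\overline{\bf 351'}$ and a fine-tuning.
Maekawa and Yamashita obtained natural splitting with an anomalous $U(1)_A$
symmetry, first with $2\times{\bf 78}+3(\pair)$~\cite{MY02} and then with
$2\times{\bf 78}+2(\pair)$~\cite{MY03a}. In Ref.~\cite{MY03b} they
generalized the sliding singlet mechanism and compared four vacua. Only the
DW vacuum was found to fit a realistic matter sector. As far as we know,
theirs is still the smallest $E_6$ Higgs sector with natural DT splitting.

The size of a Higgs sector is measured by its Dynkin index $T_H$, with
$T({\bf 27})=3$ and $T({\bf 78})=12$. With three families the one-loop
coefficient of the $E_6$ coupling is
\begin{equation}
\beta_0=T_H+9-36 .
\end{equation}
The models above have $\beta_0=+15$ and $+9$.

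In this paper we remove one adjoint and obtain $T_H=24$ and $\beta_0=-3$.
The model needs no discrete symmetry, and we check its complete spectrum.
Its adjoint VEV is not of DW type. It points in a direction that was set
aside in Ref.~\cite{MY03b}, and we show that this is the only direction that
survives all higher dimensional operators. We also show that the field
content is minimal.

Several ingredients are borrowed. Partner fields without VEVs come from
Refs.~\cite{Barr,BR}, and the use of $U(1)_A$ and holomorphy from
Refs.~\cite{MY02,MY03a}. A single adjoint neutral under $U(1)_A$ was used in
$SO(10)$ by Babu, Pati and Tavartkiladze~\cite{BPT}. Light doublets inside
the $({\bf 1},\bar{\bf 3},{\bf 3})$ are familiar from
trinification~\cite{DS}. The representations ${\bf 78}+2(\pair)$ were
considered for breaking $E_6$ in Ref.~\cite{BDM}.

Section 2 reviews the mechanism and fixes the notation. Section 3 extends it
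to all orders. Section 4 presents the model and the proof of minimality.

\section{The Sliding Singlet Mechanism}

\subsection{$SU(5)$ and $SU(6)$}

In $SU(5)$ the coupling $\bar H(A+Z)H$ makes the singlet $Z$ cancel the
adjoint VEV on the doublets, because these have VEVs~\cite{SS}. The restoring
force is only of weak scale, and supersymmetry breaking overcomes
it~\cite{PS}. In $SU(6)$ a large VEV of a standard model singlet can drive
the cancellation instead~\cite{Sen}. The realistic versions~\cite{Dvali,Barr}
use
\begin{equation}
W\supset\bar\Phi'\,P(A,Z)\,\Phi,\qquad \VEV{\bar\Phi'}=0 .
\label{ss}
\end{equation}
Then $F_{\bar\Phi'}=0$ gives $P\VEV\Phi=0$ and leaves $F_A$ undisturbed.

\subsection{$E_6$}

Ref.~\cite{MY03b} proposed that a doublet becomes massless whenever it has
the same charge under $\VEV A$ as a singlet with a VEV. To examine this in
$E_6$ we decompose under $SU(3)_C\times SU(3)_L\times SU(3)_R$:
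\begin{align}
{\bf 27}&=q({\bf 3},{\bf 3},{\bf 1})+\tilde q(\bar{\bf 3},{\bf 1},\bar{\bf 3})
+\ell({\bf 1},\bar{\bf 3},{\bf 3}),\nonumber\\
{\bf 78}&=({\bf 8},{\bf 1},{\bf 1})+({\bf 1},{\bf 8},{\bf 1})
+({\bf 1},{\bf 1},{\bf 8})+({\bf 3},\bar{\bf 3},\bar{\bf 3})
+(\bar{\bf 3},{\bf 3},{\bf 3}).
\end{align}
The $SU(3)_L$ index is $k=(\alpha,3)$ with $\alpha=1,2$. The $SU(3)_R$ index
is $a=(1,r)$ with $r=2,3$. We define
\begin{equation}
\tau=\diag(1,1,-2)_L,\qquad t=\diag(1,1,-2)_R ,
\end{equation}
and the hypercharge is $Y=\frac16\tau+\frac13\diag(2,-1,-1)_R$.
An adjoint VEV invariant under the standard model group $\GSM$ has the form
\begin{equation}
A=b\,\tau+\begin{pmatrix}a_1&0\\0&\hat a\end{pmatrix}_{\!R},
\qquad \tr\hat a=-a_1 ,
\end{equation}
where the $2\times2$ block $\hat a$ has eigenvalues $a_2,a_3$.
Table~\ref{charges} lists the charges.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}\hline
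${\bf 27}$&$Q$&$\bar D$&$U$&$D_r$&$\bar L$&$E$&$L_r$&$N_r$\\
&$q^\alpha$&$q^3$&$\tilde q_1$&$\tilde q_r$&$\ell^1_\alpha$&$\ell^1_3$
&$\ell^r_\alpha$&$\ell^r_3$\\\hline
$A$&$b$&$-2b$&$-a_1$&$-a_r$&$a_1-b$&$a_1+2b$&$a_r-b$&$a_r+2b$\\
$\tau$&$1$&$-2$&$0$&$0$&$-1$&$2$&$-1$&$2$\\\hline
\end{tabular}

\medskip
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
${\bf 78}$&$X$&$Q_r$&$U_r$&$D$&$L$&$E_r$&$N$\\\hline
$A$&$-a_1-b$&$-a_r-b$&$a_r-2b$&$a_1-2b$&$-3b$&$a_1-a_r$&$a_2-a_3$\\
$\tau$&$-1$&$-1$&$-2$&$-2$&$-3$&$0$&$0$\\\hline
\end{tabular}
\caption{Eigenvalues of $A$ and $\tau$. The letters $Q,U,D,L,E,N$ denote the
representations of a left-handed family, and $X=({\bf 3},{\bf 2})_{-5/6}$.
For ${\bf 78}$ we omit the conjugates, the generators of $\GSM$ and the
remaining Cartan generators.}
\label{charges}
\end{table}

The centralizer of $\GSM$ is locally $U(2)\times U(1)_Y$. The $U(2)$ commutes
with $SU(5)$ and acts on $(N_2,N_3)$ as a doublet. We write the VEVs of
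$\Phi({\bf 27})$ and $\bar\Phi(\overline{\bf 27})$ as a column $\phi$ and a
row $\bar\phi$. The $U(2)$ part of $A$ acts on them as $\cN=\hat a+2b$.
The remaining part of $A$ points along $Y$ and is proportional to $a_1+b$.

We take canonical kinetic terms and set the cutoff to one. The ranks of the
mass matrices are unchanged by complexified gauge transformations. We may
therefore diagonalize a semisimple $A$ and impose $D$-flatness
afterwards~\cite{LT}.

\section{Generalization}

\subsection{The mass operator to all orders}

Let $\VEV A$ be semisimple, with centralizer $H$ in the complexified gauge
group $G$. We use the following standard fact (see Ref.~\cite{Kostant}).

\begin{itemize}
\item[{\bf F1.}] Every $H$-invariant vector $w$ in a finite dimensional
representation of $G$ is the value at $\VEV A$ of a $G$-covariant polynomial
in $A$.
\end{itemize}

Indeed, the orbit of $\VEV A$ is closed and isomorphic to $G/H$, so
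$g\VEV A\mapsto gw$ is a regular map on it. Extend this map to a polynomial on
the Lie algebra and average over the compact group.

The weights of ${\bf 27}$ are nondegenerate, so it splits into inequivalent
$H$-multiplets $I$, with projectors $\Pi_I$. By Schur's lemma the operator in
(\ref{ss}) takes the value
\begin{equation}
P=\sum_Ip_I\,\Pi_I .
\end{equation}
We call $A$ \emph{neutral} if it carries no charge under the symmetries other
than $E_6$. Any covariant of a neutral $A$ can be inserted in an allowed term.

\begin{itemize}
\item[{\bf Result 1.}] Let $A$ be neutral, and let $\bar\Phi'\Phi$ be allowed
with a coefficient that is nonzero in the vacuum. Then $p_I=0$ is enforced for
general couplings if and only if the multiplet $I$ contains a VEV of $\Phi$.
\end{itemize}

If $\Pi_I\VEV\Phi\ne0$, then $P\VEV\Phi=0$ gives $p_I=0$. If
$\Pi_I\VEV\Phi=0$, F1 supplies a covariant $P_I(A)$ with value $\Pi_I$.
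Adding a multiple of $\bar\Phi'P_I(A)\Phi$ changes no $F$-term in the vacuum,
and it shifts $p_I$ by an arbitrary amount. This proves the statement.

The ``if'' part is the argument of Refs.~\cite{Dvali,MY03b}. The ``only if''
part shows that equality of charges is not enough at higher order, contrary
to the general statement in Ref.~\cite{MY03b}.

The DW vacuum $A=v(\tau+t)$ is an explicit example. There $N_3$, $\bar L$ and
$L_2$ all have charge zero. With traces taken in the ${\bf 27}$,
Table~\ref{charges} gives
\begin{equation}
\tr(x\tau+yt)^5=360\,x^2y^2(x-y),\qquad
\tr\tau^2=\tr t^2=36,\qquad \tr\tau t=0 .
\end{equation}
Define the adjoint $B(A)$ by $\tr(B\,\delta A)=\delta\,\tr A^5$. In the DW
vacuum it is $H$-invariant, so it is a combination of $\tau$ and $t$, and
\begin{equation}
B=10v^4(\tau-t)=
\begin{cases}40v^4&\text{on }N_3,\\-20v^4&\text{on }\bar L,\ L_2 .\end{cases}
\end{equation}
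The operator $\bar\Phi'B(A)\Phi$ thus makes the doublets heavy. The DW model
of Refs.~\cite{MY03a,MY03b} is safe because its adjoint is negatively charged,
which forbids this operator. The same charge forbids a superpotential for $A$
alone, and that model needs a second adjoint.

\subsection{Vacua with unbroken $\GSM$}

Call the number of ${\bf 27}$ factors in a term minus the number of
$\overline{\bf 27}$ factors its \emph{excess}. At a $\GSM$-invariant point
the following selection rule holds.

\begin{itemize}
\item[{\bf F2.}] Only terms of excess $0$ contribute to the $F$-terms. A mass
term containing a nonsinglet component of a ${\bf 27}$ comes from excess $0$
or $3$. Excess $3$ is possible only if the mass term contains a $\bar D$ or
$\bar L$ of a ${\bf 27}$. It is required if both fields come from
${\bf 27}$s.
\end{itemize}

This is conservation of $\tau$. The $\GSM$ singlets have $\tau=2$ in
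${\bf 27}$, $\tau=-2$ in $\overline{\bf 27}$, and $\tau=0$ otherwise. This
gives the first sentence, since the $F$-terms of nonsinglets vanish by $\GSM$
invariance. For the rest, Table~\ref{charges} gives the charge of an invariant
bilinear:
\begin{itemize}
\item $\tau=0$ for ${\bf 27}\times\overline{\bf 27}$;
\item $\tau=-2$ for ${\bf 27}\times{\bf 27}$, namely $\bar DD$ and $\bar LL$;
\item $\tau=2$ for ${\bf 27}\times{\bf 78}$, except that $\tau=-4$ when the
${\bf 27}$ supplies $\bar D$ or $\bar L$.
\end{itemize}
Cancelling these charges with VEVs gives the stated excesses.

\begin{itemize}
\item[{\bf F3.}] Suppose $A$, $\Phi$ and $\bar\Phi$ are the only $E_6$
nonsinglets with VEVs, and they break $E_6$ exactly to $\GSM$ in a $D$-flat
vacuum. Then $a_1+b\neq0$. Moreover $\phi,\cN\phi$ are linearly independent,
and so are $\bar\phi,\bar\phi\cN$.
\end{itemize}

The VEVs $\phi$ and $\bar\phi$ preserve $SU(5)$, so $a_1+b=0$ would leave $X$
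unbroken. The $U(2)$ $D$-term is
$c[\cN,\cN^\dagger]+\phi\phi^\dagger-\bar\phi^\dagger\bar\phi$ with $c>0$.
Suppose $\phi$ and $\cN\phi$ are dependent. Then there is an orthonormal basis
in which $\cN$ is upper triangular and the second entry of $\phi$ vanishes.
The last diagonal entry of the $D$-term is then a sum of two nonpositive
terms. Its vanishing makes $\cN$ diagonal and the second entry of $\bar\phi$
zero, so an extra $U(1)$ is unbroken. The argument for $\bar\phi$ is the same.

For semisimple $A$, F3 says that $a_2\ne a_3$ and that all four components
$\phi_r,\bar\phi_r$ are nonzero in the eigenbasis of $A$.\footnote{Table II
of Ref.~\cite{BDM} lists an unbroken extra $U(1)$ for one $\pair$. That is
the case in which $\phi$ is an eigenvector of $\cN$. Full breaking with one
pair was used in Ref.~\cite{MY03a}.}

\subsection{The direction of the adjoint VEV}

A renormalizable top Yukawa coupling requires $H_u$ to contain the $\bar L$
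of a ${\bf 27}$.

\begin{itemize}
\item[{\bf Result 2.}] In the setting of F3, let $A$ be semisimple. Then
$\bar L$ shares an $H$-multiplet with a VEV of $\Phi$ only if $A\propto t$,
up to the exchange $2\leftrightarrow3$. In that case $P$ vanishes on all of
$\ell$.
\end{itemize}

Suppose $\bar L$ shares a multiplet with $N_2$. Their eigenvalues agree, so
$a_1-a_2=3b$, which is equivalent to
\begin{equation}
a_3+b=-2(a_2+b).
\label{plane}
\end{equation}
Also $H$ must contain a generator that is an $SU(2)_L$ doublet. Otherwise
$SU(2)_L$ would be a factor of $H$, and weak isospin would be constant on
each multiplet. By Table~\ref{charges}, one of $a_1+b$, $a_2+b$, $a_3+b$ and
$b$ vanishes. The first is excluded by F3. By (\ref{plane}), the second and
third each imply $a_2=a_3$, which is also excluded. Hence $b=0$ and
$a_1=a_2$.

For $A=vt$ we have $H=SU(3)_C\times SU(3)_L\times SU(2)_R\times U(1)_t$ and
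\begin{equation}
{\bf 27}=({\bf 3},{\bf 3},{\bf 1})_0+(\bar{\bf 3},{\bf 1},{\bf 2})_{-1}
+(\bar{\bf 3},{\bf 1},{\bf 1})_{2}+({\bf 1},\bar{\bf 3},{\bf 2})_{1}
+({\bf 1},\bar{\bf 3},{\bf 1})_{-2}.
\label{branch}
\end{equation}
The last two multiplets make up $\ell$ and contain $N_2$ and $N_3$. Both have
VEVs by F3, so $P$ vanishes on both.

This is the direction of Model III in Ref.~\cite{MY03b}. That paper found only
one of the two cancellations. It therefore placed $H_d$ mainly in a primed
field, with too small Yukawa couplings. F3 shows that the second cancellation
is forced, so this obstacle is absent.

\section{Models}

\subsection{${\bf 78}+2(\pair)$}

The fields are listed in Table~\ref{fields}. As in Ref.~\cite{MY03b}, the
$U(1)_A$ anomalies are cancelled by the Green-Schwarz mechanism~\cite{GS}, and
we treat the Fayet-Iliopoulos term $\xi^2>0$ as a constant. All singlets have
charge $-1$. A product of nonsinglet fields is therefore allowed exactly when
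its charge is a nonnegative integer.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}\hline
&Higgs sector&matter\\\hline
${\bf 78}$&$A\,(0)$&\\
${\bf 27}$&$\Phi\,(-3),\ \Phi'\,(1)$&$\Psi_{1,2,3}\ (9/2,\,7/2,\,3/2)$\\
$\overline{\bf 27}$&$\bar\Phi\,(1),\ \bar\Phi'\,(4)$&\\
${\bf 1}$&$\Theta,\ Z_1,\ Z_2\ (-1)$&\\\hline
\end{tabular}
\caption{Field content and $U(1)_A$ charges. The matter charges are those
used in Ref.~\cite{MY03a}. Being half-integral, they give an unbroken matter
parity.}
\label{fields}
\end{table}

\begin{itemize}
\item[{\bf Result 3.}] Include all terms allowed by $E_6\times U(1)_A$. For a
nonempty open set of couplings there is a supersymmetric vacuum with unbroken
gauge group $\GSM$. In it the only massless multiplets of the Higgs sector are
one pair of doublets, and both lie entirely in $\Phi$. If $W$ is truncated at
any degree $d\geq7$, this holds for all couplings outside a proper algebraic
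subset.
\end{itemize}

We first show that the doublets are massless for all couplings. We then check
at one point that everything else is massive, and finally vary the couplings.

\paragraph{The massless doublets.}
Consider the configurations
\begin{equation}
A=vt,\qquad \Phi'=\bar\Phi'=0,\qquad
v\,\Theta\,\phi_2\phi_3\bar\phi_2\bar\phi_3\neq0 .
\label{ansatz}
\end{equation}
They break $E_6\times U(1)_A$ to $\GSM$. A term with two or more primed fields
contributes neither to the $F$-terms nor to a mass term containing $\Phi$.
The other terms of excess $0$ or $3$ have the following charges, for arbitrary
contractions and insertions of $A$:
\begin{equation}
\begin{array}{ll@{\qquad}ll}
(\bar\Phi\Phi)^n:&-2n, & \Phi^3(\bar\Phi\Phi)^n:&-9-2n,\\
\bar\Phi'\Phi(\bar\Phi\Phi)^n:&1-2n, & \Phi'\Phi^2(\bar\Phi\Phi)^n:&-5-2n,\\
\bar\Phi\Phi'(\bar\Phi\Phi)^n:&2-2n, & \bar\Phi'\Phi^4(\bar\Phi\Phi)^n:&-8-2n .
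\end{array}
\end{equation}
The right column is forbidden. The left column leaves
\begin{equation}
W_0(A)+\bar\Phi'P(A,Z)\Phi+\bar\Phi\,R(A,Z)\,\Phi'
+[\bar\Phi\bar\Phi\Phi\Phi'](A).
\label{relevant}
\end{equation}
Here $Z$ stands for all three singlets, $P$ is linear in them, and $R$ is
quadratic. The last term denotes all contractions with any number of $A$s.

The gradient of $W_0$ at $vt$ is $H$-invariant and hence proportional to $t$.
By F2, $F$-flatness reduces to five equations,
\begin{equation}
\frac{d}{dv}W_0(vt)=0,\qquad p_2=p_3=0,\qquad
F_{N_2(\Phi')}=F_{N_3(\Phi')}=0,
\label{five}
\end{equation}
where $p_r$ is the eigenvalue of $P$ on $N_r$. They determine
$v,Z_1,Z_2,\bar\phi_2,\bar\phi_3$. The values of $\phi_2,\phi_3,\Theta$ can be
changed freely by complexified gauge transformations.

The last term of (\ref{relevant}) could only pair $\Phi$ with $\Phi'$. For
nonsinglet components F2 forbids this. So $\bar\Phi'P\Phi$ is the only mass
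term for the nonsinglet components of $\Phi$. By (\ref{branch}) and
(\ref{five}) it vanishes on $\ell$. The components $\bar L,L_2,L_3,E$ of
$\Phi$ thus appear in no mass term. The $E$ and the combination of $L_r$ along
$\phi$ are the NG modes of $H\to\GSM$. What remains is
\begin{equation}
H_u=\Phi^1_\alpha,\qquad
H_d=\text{the combination of }\Phi^2_\alpha,\ \Phi^3_\alpha
\text{ orthogonal to }\phi .
\label{light}
\end{equation}
This argument holds at every order in the fields.

\paragraph{An explicit vacuum.}
Fix $v>0$, let $\sigma=\frac16\tr A^2$, and take
\begin{align}
W_*={}&W_0+\bar\Phi'(Z_1+Z_2A+\Theta A^2)\Phi
+\bar\Phi(\tilde Z_1+\tilde Z_2A+\Theta^2A^2)\Phi'\nonumber\\
&+\Theta^3\bar\Phi^3+m\,\Theta^5\bar\Phi'\Phi',\label{Wstar}\\
W_0={}&(\sigma-6v^2)^2+\tr A^6-\tfrac{11}{6}\sigma^3,\nonumber\\
\tilde Z_1={}&\bar\Phi\Phi-(2+2v^2)\Theta^2,\qquad
\tilde Z_2=\bar\Phi A\Phi+2v\Theta^2 .\nonumber
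\end{align}
All these terms are allowed and have degree at most $7$.

Write $A=(v+y)t+A_C+A_L+A_R$, with $A_C,A_L,A_R$ in the three simple factors
of $H$. The weights of ${\bf 27}$ give, to second order in $A_C,A_L,A_R$,
\begin{align}
\sigma&=6(v+y)^2+\tr A_C^2+\tr A_L^2+\tr A_R^2,\nonumber\\
\tr A^6&=396(v+y)^6+(v+y)^4
\left[270(\tr A_C^2+\tr A_L^2)+90\,\tr A_R^2\right].
\end{align}
The traces on the right are in the defining representations. Hence, to second
order in all fluctuations,
\begin{equation}
W_0=144v^2y^2+72v^4(\tr A_C^2+\tr A_L^2)-108v^4\,\tr A_R^2 .
\label{hess0}
\end{equation}
So $vt$ is stationary, and the Hessian is nondegenerate on the Lie algebra
$\mathfrak h$ of $H$.

The remaining equations (\ref{five}) are solved by
\begin{equation}
Z_1=-2v^2\Theta,\qquad Z_2=v\Theta,\qquad \phi_r=\bar\phi_r=\Theta .
\end{equation}
Indeed $\tilde Z_1=-2v^2\Theta^2$ and $\tilde Z_2=v\Theta^2$ here, so the two
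brackets in (\ref{Wstar}) become $\Theta f(A)$ and $\Theta^2f(A)$, with
\begin{equation}
f(A)=(A-v)(A+2v)=v^2\times(-2,\,-2,\,4,\,0,\,0)
\label{f}
\end{equation}
on the five multiplets of (\ref{branch}). For real $\Theta$ the $E_6$
$D$-terms vanish, since $A$ is hermitian and $\bar\phi=\phi^\dagger$. The
$U(1)_A$ $D$-term gives $\Theta^2=\xi^2/(5+v^2+4v^4)$. All VEVs are below the
cutoff if $v$ and $\xi$ are small.

\paragraph{The masses.}
We remove the $79-12=67$ NG modes by the following conditions.
\begin{itemize}
\item $\delta A\in\mathfrak h$ removes $58$ modes, including all colored
components of $A$ except the octet.
\item Setting to zero the $L_3$ and $E$ of $\Phi$, and their conjugates in
$\bar\Phi$, removes $6$.
\item $\delta\phi_2=\delta\phi_3=\delta\Theta=0$ removes $3$.
\end{itemize}
The remaining fields fall into the following blocks.

\emph{Color octet and weak triplet.} These occur only in $A$ and are massive
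by (\ref{hess0}).

\emph{Color triplets and antitriplets.} Each of
$(\Phi,\bar\Phi,\Phi',\bar\Phi')$ has $18$ colored components. Their Hessian is
\begin{equation}
\begin{pmatrix}
0&0&0&\Theta f\\
0&*&\Theta^2f&0\\
0&\Theta^2f&0&m\Theta^5\\
\Theta f&0&m\Theta^5&0
\end{pmatrix},
\end{equation}
where $*$ comes from $\bar\Phi^3$. Its determinant is
$\pm\det(\Theta f)^2\det(\Theta^2f)^2$, which is nonzero by (\ref{f}).

\emph{Doublets of $\Phi$.} These are the massless pair (\ref{light}).

\emph{Doublets of $\bar\Phi$.} They do not mix with $\Phi'$, because $f=0$ on
$\ell$. On $\ell$ the cubic invariant is the determinant. It gives the two
remaining doublets the mass term
$\Theta^3\bar\phi_3\,\epsilon_{\alpha\beta}\bar\Phi_1^\alpha\bar\Phi_2^\beta$,
up to a nonzero factor.

\emph{Doublets and charged singlets of $A,\Phi',\bar\Phi'$.} Their mass
matrices are
\begin{equation}
\begin{pmatrix}m_L&*\\ *&m\Theta^5\,{\bf 1}_3\end{pmatrix},\qquad
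\begin{pmatrix}m_R&*\\ *&m\Theta^5\end{pmatrix}.
\end{equation}
Here $m_L,m_R\neq0$ by (\ref{hess0}), and the starred entries do not depend on
$m$. Both determinants are polynomials in $m$ with nonzero leading
coefficient. We choose $m$ away from their zeros.

\emph{Neutral singlets.} There are three in $A$, the four variables
$\zeta=(Z_1,Z_2,\bar\phi_2,\bar\phi_3)$, and four in the primed fields. In this
order the Hessian is
\begin{equation}
\begin{pmatrix}W_0''&0&*\\0&0&J^T\\ *&J&*\end{pmatrix},\qquad
J=\frac{\partial(F_{\bar\Phi'},F_{\Phi'})}{\partial\zeta}.
\end{equation}
Its determinant is $\pm\det W_0''\,(\det J)^2$. Let $(n_2,n_3)=(v,-2v)$. The
matrix $J$ consists of two $2\times2$ blocks, with rows $\phi_r(1,n_r)$ and
with entries $\bar\phi_r\phi_s(1+n_rn_s)$. Therefore
\begin{equation}
\det J=(\phi_2\phi_3)^2\,\bar\phi_2\bar\phi_3\,(n_3-n_2)^3\neq0 .
\end{equation}
Thus every physical multiplet except (\ref{light}) is massive for $W_*$.

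\paragraph{General couplings.}
The Jacobian of (\ref{five}) is block triangular, with diagonal blocks
$d^2W_0/dv^2$ and $J$, so it is invertible. By the implicit function theorem,
a solution of the form (\ref{ansatz}) persists under every allowed change of
$W$ that is small, with its first two derivatives, near the vacuum. The
nonzero determinants stay nonzero, and the doublets (\ref{light}) stay exactly
massless.

For $W$ of bounded degree, the pairs of couplings and solutions with these
properties are defined by polynomial equations and inequations. By Chevalley's
theorem their projection to the space of couplings is constructible. It
contains an open set, so it contains the complement of a proper algebraic
subset.

It remains to make each such solution $D$-flat. On its orbit under the
complexification of $U(2)\times U(1)_A$, minimize
\begin{equation}
\|A\|^2+\|\Phi\|^2+\|\bar\Phi\|^2+|Z_1|^2+|Z_2|^2+|\Theta|^2
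-\xi^2\ln|\Theta|^2 .
\end{equation}
On a sublevel set all fields are bounded and $|\Theta|$ is bounded away from
zero. The complexified $U(1)_A$ parameter therefore stays in a compact set.
An element $g\in GL(2,\mathbb C)$ multiplies the invertible matrix
$(\phi,\cN\phi)$ by $g$, and the invertible matrix with rows
$\bar\phi,\bar\phi\cN$ by $g^{-1}$. So $g$ and $g^{-1}$ are bounded, and the
minimum is attained. At the minimum the $U(2)\times U(1)_A$ $D$-terms vanish.
The others vanish by $\GSM$ invariance. This completes the proof of Result 3.

\subsection{The quark and lepton sector}

The coupling $\Psi_3\Psi_3\Phi$ is neutral and renormalizable, so the top
Yukawa coupling is unsuppressed. The other Yukawa couplings are not restricted
either.

\begin{itemize}
\item[{\bf Result 4.}] Let $Y_u,Y_d,Y_e$ be any $3\times3$ matrices with
$(Y_u)_{33}\neq0$. There are allowed matter couplings for which the massless
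spectrum is that of the MSSM, with these tree-level Yukawa matrices.
\end{itemize}

The operators $\Psi_i\Psi_j\Phi$ are allowed for all $i,j$. The operators
$\Psi_i\Psi_j\Phi\bar\Phi\Phi$ are allowed for $(i,j)\neq(3,3)$. By F1, every
$H$-invariant coupling of these degrees arises from suitable insertions of $A$.

For the quarks take
\begin{equation}
q_i^k\,\tilde q_{ja}\,(T_{ij})^a{}_e\,\Phi^e_k,\qquad
T_{ij}=(Y_u)_{ij}{\bf 1}+\sum_{I,J}C_{ij}^{IJ}\,\pi_I\,\mathcal X\,\pi_J .
\end{equation}
Here $\mathcal X^a{}_e=\Phi^a_k\bar\Phi^k_e$, the $\pi_I$ project on $a=1,2$
and on $a=3$, and $C_{33}=0$. In the vacuum the four matrices
$\pi_I\mathcal X\pi_J$ span all matrices supported in the $2,3$ block. So the
up Yukawa matrix is $Y_u$. The $2,3$ block of $T_{ij}$ is arbitrary for
$(i,j)\neq(3,3)$, and is $(Y_u)_{33}{\bf 1}$ for $i=j=3$.

These statements hold in any basis of the block. In the $D$-flat vacuum choose
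the orthonormal basis with $\VEV\Phi$ along $e=3$ and $H_d$ along $e=2$. The
down sector is then
\begin{equation}
|\phi|\,\bar D_i\,(T_{ij})^r{}_3\,D_{jr}+Q_i\,(T_{ij})^r{}_2\,D_{jr}\,H_d .
\end{equation}
Choose the entries $(T_{ij})^r{}_3$ so that $\bar D_3,\bar D_2,\bar D_1$ pair
with $D_{33},D_{32},D_{23}$ respectively. The light states are
$D_{12},D_{13},D_{22}$. They come from the first two families, as in the
twisting of Ref.~\cite{twist}. Their nine Yukawa couplings are free entries
of $T_{i1}$ and $T_{i2}$, and we set them equal to $Y_d$.

For the leptons take
$\epsilon^{klm}\epsilon_{aef}\,\ell^a_{ik}(T'_{ij}\ell_j)^e_l\,\Phi^f_m$.
Let $T'_{33}$ be a nonzero multiple of the identity, and build the other
$T'_{ij}$ from $\pi_I\mathcal X\pi_J$. Up to signs this contains
\begin{equation}
|\phi|\,\bar L_i(T'_{ij}L_j)^2+E_i(T'_{ij}L_j)^3H_d ,
\end{equation}
where the superscripts are $SU(3)_R$ indices. Pair
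$\bar L_3,\bar L_2,\bar L_1$ with $L_{32},L_{33},L_{22}$. The couplings of the
three light doublets are again free, and we set them equal to $Y_e$.

Finally, the allowed operators $(\bar\Phi\Pi_I\Psi_i)(\bar\Phi\Pi_J\Psi_j)$
give an arbitrary Majorana mass matrix to the six $N_{ir}$. This proves
Result 4.

\subsection{${\bf 78}+\pair$}

The primed pair cannot be removed, whatever mechanism one tries to use.

\begin{itemize}
\item[{\bf Result 5.}] Let the Higgs sector consist of $A,\Phi,\bar\Phi$ and
any finite number of singlets. Impose any symmetries acting by phases (gauge
or global, continuous or discrete, $R$ or non-$R$), with $A$ neutral. Suppose
a supersymmetric vacuum has unbroken gauge group $\GSM$, and that all physical
Higgs multiplets other than $L$ and $\bar L$ are massive. Then arbitrarily
small allowed corrections to $W$ make all the doublets massive too.
\end{itemize}

Denote the singlets with VEVs by $Z$ and the others by $S$. Whether a term is
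allowed depends only on its degrees in $\Phi$, $\bar\Phi$ and the singlets.

\emph{Step 1. Some term $M(Z)(\bar\Phi\Phi)^n$ with $n\geq1$ is allowed, where
$M$ is a monomial.} Suppose not. By F2, the $Q$ and $U$ of $\Phi$ have no mass
term. The two $D_r$ of $\Phi$ can pair only with its single $\bar D$, so one
combination has no mass term either. All three must be NG modes, and they have
no component in $A$. Hence generators of type $Q$, $U$ and $D$ annihilate
$\VEV A$.

By Table~\ref{charges}, $-b$ and $2b$ are then eigenvalues of $\hat a$, and
$a_1=2b$. Since $\tr\hat a=-2b$, both eigenvalues equal $-b$. So $b=a_1=0$,
which contradicts F3.

\emph{Step 2. The vacuum can be moved freely.} Put
$I_j=\bar\Phi A^j\Phi=\bar\phi\cN^j\phi$. By F3, $I_0I_2-I_1^2\neq0$.
In the basis $(\phi,\cN\phi)$, the triple $(\cN,\phi,\bar\phi)$ is specified by
$\tr\cN$, $\det\cN$, $I_0$ and $I_1$. The Cayley-Hamilton relations
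\begin{equation}
I_{j+2}=I_{j+1}\,\tr\cN-I_j\det\cN\qquad(j=0,1)
\end{equation}
allow us to trade $\tr\cN$ and $\det\cN$ for $I_2$ and $I_3$. Also $\tr A^2$
is a function of $\cN$ plus a nonzero multiple of $(a_1+b)^2$, and
$a_1+b\ne0$. So $I_0,\dots,I_3,\tr A^2$ are local coordinates on the
$\GSM$-invariant configurations of $A,\Phi,\bar\Phi$ modulo complexified
$E_6$.

Let $I_*$ be a nonzero one of $I_0,I_1$. Let $w$ denote $\tr A^2$ and the
other three ratios $I_j/I_*$. We use the coordinates $(w,\ln I_*,\ln Z,S)$ and
stay at $S=0$. The gradients of the allowed terms are as follows.
\begin{itemize}
\item A term without $S$ restricts to $M'(Z)I_*^{n'}h(w)$, with $M'$ a
monomial, or to zero. Its gradient lies in the span of the $dw$ and
$d\ln(M'I_*^{n'})$. The last covector is supplied by the allowed term
$M'I_*^{n'}$.
\item All the $dw$ are supplied by the terms $MI_*^n$ and $MI_*^nw$. These are
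allowed polynomials by Step 1.
\item A nonvanishing term linear in $S_j$ has gradient along $dS_j$. This is
supplied by the allowed term $S_jM'I_*^{n'}$ of the same degrees. Terms of
higher order in $S$ have zero gradient.
\end{itemize}
The gradients therefore span a space that is constant in these coordinates,
and a fixed finite set of allowed terms spans it near the vacuum.

At a nearby point the gradient of $W$ is small and lies in this space. A small
combination of those terms cancels it, so the point becomes $F$-flat. A small
complexified gauge transformation restores $D$-flatness, because the
derivative of the $D$-terms along the broken generators is the invertible
gauge boson mass matrix. Massive modes remain massive.

\emph{Step 3. The doublets can be lifted.} Use Step 2 to reach a vacuum in
which $A$ is semisimple, $b\neq0$, and the eigenvalues $n_2,n_3$ of $A$ on
$N_2,N_3$ differ from those on $\bar L,L_2,L_3$. Add the allowed term
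\begin{equation}
\epsilon\,M(Z)\,I_*^{\,n-1}\,\bar\Phi\,(A-n_2)^2(A-n_3)^2\,\Phi .
\end{equation}
Its gradient vanishes in the vacuum, since $(A-n_2)(A-n_3)$ annihilates both
$\VEV\Phi$ and $\VEV{\bar\Phi}$.

As $b\ne0$, the doublets of $A$ can be gauged away. The new term adds
$\epsilon$ times an invertible matrix to the $3\times3$ mass matrix of the
doublets of $\Phi$ and $\bar\Phi$. The determinant is cubic in $\epsilon$, so
it is nonzero for all small $\epsilon\neq0$. This proves Result 5.

Now consider any vectorlike Higgs sector, separated from three families by
matter parity, with $\beta_0<0$, that is $T_H<27$. Every irreducible
representation beyond ${\bf 78}$ has $T\geq75$~\cite{Slansky} and is excluded.
A ${\bf 78}$ is needed to break $SU(5)$, and a $\pair$ is needed to break
$\tau$. Only ${\bf 78}+\pair$ and ${\bf 78}+2(\pair)$ remain. For a neutral
adjoint, Result 5 excludes the first. The Higgs sector of Table~\ref{fields}
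therefore has the smallest possible index. Up to singlets, it is the only
asymptotically free one in this class with natural DT splitting.

\section{Summary and Discussion}

To all orders in a neutral adjoint, a sliding singlet protects whole
multiplets of the centralizer of $\VEV A$ and nothing more. In $E_6$, with
one $\pair$ carrying VEVs and $H_u$ in the ${\bf 27}$, this selects the
direction that preserves $SU(3)_C\times SU(3)_L\times SU(2)_R\times U(1)$.
In this vacuum two singlets slide and both MSSM doublets stay in $\Phi$.
The resulting model has one adjoint fewer than that of
Refs.~\cite{MY03a,MY03b}, needs no $Z_2$ symmetry, and lowers $\beta_0$ from
$+9$ to $-3$. For a neutral adjoint this cannot be improved.

The nonrenormalization theorem extends the vanishing of the doublet mass to
all orders of perturbation theory. The usual spurion argument indicates that
the splitting also survives soft supersymmetry breaking. No singlet is light,
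and the doublet mass vanishes identically in the couplings. It therefore still
vanishes when the couplings are promoted to neutral chiral spurions, and the
remaining effects come from the K\"ahler potential and are of the order of the
soft scale.

Several questions are not settled here.
\begin{itemize}
\item The model is an effective theory, and asymptotic freedom refers to the
one-loop running of the $E_6$ coupling below the cutoff.
\item A VEV $v$ well below the cutoff needs a small coefficient of $\tr A^2$,
as in Ref.~\cite{BPT}. This is technically natural, and the splitting does not
depend on it.
\item Result 4 accommodates the Yukawa matrices but does not predict them.
\item We have not computed the GUT threshold corrections or the nucleon
lifetime, and a $\mu$ term of the right size must be generated separately.
\item Result 5 does not cover an adjoint charged under the additional
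symmetries, or additional nonabelian symmetries.
\end{itemize}

\end{document}
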